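\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\DeclareFontEncoding{OT2}{}{}
\DeclareFontSubstitution{OT2}{wncyr}{m}{n}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bh}{\mathbb H}
\newcommand{\s}{\mathcal}
\newcommand{\ra}{\rightarrow}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\TSel}{T\mathrm{Sel}}
\DeclareMathOperator{\krn}{Ker}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The Cassels-Tate dual sequence for 1-motives]{The Cassels-Tate dual sequence for 1-motives: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

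\begin{abstract}
We give a short proof of the generalized Cassels-Tate dual exact sequence of Gonz\'alez-Avil\'es and Tan, in corrected form, for all 1-motives over all global fields. A correction is necessary: the original sequence fails to be exact, at one term, precisely when the 1-motive has a nonzero toric part.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=(Y\ra G)$ be a 1-motive over a global field $K$, with dual $M^{*}$, and let $T$ be the maximal torus of the semiabelian variety $G$. We write $\Sha^{i}(M)$ for the group of classes in $\bh^{i}(K,M)$ that vanish at every prime of $K$, and $\Sha^{1}_{\omega}(M)$ for the group of classes in $\bh^{1}(K,M)$ that vanish at almost every prime. For a topological abelian group $B$, let $B^{D}$ be the group of continuous homomorphisms $B\ra\bq/\bz$ and let $B^{\wedge}$ be the inverse limit of the finite discrete quotients of $B$. We abbreviate the finite group scheme $T_{\bz/n}(M)$ to $M_{n}$ and put
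$$
\Sel(M)_{n}=\krn\Big[H^{1}(K,M_{n})\ra\prod_{v}\bh^{1}(K_{v},M)\Big].
$$
These groups are discrete, and the pro-Selmer group $\TSel(M)=\varprojlim_{n}\Sel(M)_{n}$ carries the inverse limit topology. This paper concerns the sequence
\begin{equation}\label{CT}
\begin{aligned}
0\ra\Sha^{2}(M^{*})^{D}\ra\TSel(M)^{\wedge}
&\overset{\widehat\phi}{\longrightarrow}\prod_{v}\bh^{0}(K_{v},M)^{\wedge}\\
&\longrightarrow\Sha^{1}_{\omega}(M^{*})^{D}\ra\Sha^{1}(M^{*})^{D}\ra 0.
\end{aligned}
\end{equation}

For elliptic curves over number fields the sequence goes back to Cassels \cite{Cas}. Tate treated abelian varieties with finite Tate-Shafarevich group (see \cite[\S I.6]{Mil}), and Gonz\'alez-Avil\'es and Tan \cite{GT1} treated all abelian varieties over global fields. Harari and Szamuely \cite[Theorem 1.2]{HS2} proved a variant without completions for 1-motives over number fields, under a finiteness hypothesis on $\Sha^{1}$. Finally, the main theorem of \cite{GT2} asserts that \eqref{CT} is exact for all $M$ and $K$.

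As stated, that assertion is false. Take $K=\bq$ and $M=(0\ra\mathbb G_{m})$. Then $\Sha^{2}(M^{*})\subset H^{3}(\bq,\bz)=0$ by \cite[Corollary I.4.17]{Mil}. Moreover $\Sel(M)_{n}=\bq^{\times}/n$, so $\TSel(M)^{\wedge}$ is the profinite completion of the discrete group $\bq^{\times}$; the same identification is made in \cite[\S 3, after (4)]{GT2}. Exactness would therefore force $\widehat\phi$ to be injective on $(\bq^{\times})^{\wedge}$. Choose primes $p_{k}\equiv 1\pmod{k!}$ and let $z$ be a cluster point of the sequence $(p_{k})$ in the compact group $(\bq^{\times})^{\wedge}$. The $p_{k}$ are positive and tend to $1$ in every $\bq_{\ell}^{\times}$, so $z\in\krn\widehat\phi$. But the character $x\mapsto\sum_{\ell}\mathrm{ord}_{\ell}(x)\bmod 2$ extends continuously to $(\bq^{\times})^{\wedge}$ and is nonzero on every $p_{k}$. Hence $z\neq 1$.

The following theorem contains every part of the assertion of \cite{GT2} that is true, and it repairs the remaining part. No finiteness of Tate-Shafarevich groups is assumed, and the $p$-primary components in characteristic $p$ are included.

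\begin{theorem}\label{main}
Let $M$ be a 1-motive over a global field $K$. There is a canonical complex of profinite groups \eqref{CT} with the following properties.
\begin{enumerate}
\item[(a)] It is exact at every term other than $\TSel(M)^{\wedge}$.
\item[(b)] The group $\TSel(M)$ embeds in $\TSel(M)^{\wedge}$, and the image of $\Sha^{2}(M^{*})^{D}$ is $\TSel(M)\cap\krn\widehat\phi$.
\item[(c)] It is exact at $\TSel(M)^{\wedge}$ if and only if $T=0$.
\item[(d)] For every $M$, it becomes exact at all terms when $\TSel(M)$ is completed with respect to a suitable coarser Hausdorff group topology.
\end{enumerate}
\end{theorem}

Our construction of the topology in (d) involves no choice if $T=0$ or $\Sha^{2}(M^{*})=0$. We do not claim that it is canonical in general.

The method of \cite{GT2}, which follows \cite[\S 5]{HS1}, is to pass to the limit over $n$ in the adelic cohomology groups, to prove that the resulting maps are strict, and then to complete an exact sequence. We work instead with one $n$ at a time. The finiteness of the class number of $T$ shows that the group of local Selmer conditions is compact modulo $T(K)$ (Lemma \ref{key}). This one fact reduces the duality at level $n$ to a computation of annihilators, and it also justifies the passage to the limit. We need no strictness arguments, no exactness properties of completions, and no global duality or finiteness theorems for 1-motives. Sections 3 and 4 contain this proof. Section 5 deals only with the failure of exactness and its repair.

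The computation of annihilators is classical for abelian varieties \cite[Lemma I.6.15]{Mil}, and \v{C}esnavi\v{c}ius \cite[\S 6]{Ces1} gives a version for general orthogonal local conditions. The local step in Lemma \ref{key} is adapted from the proof of \cite[Theorem 2.10]{HS1}; for the use of compactness, compare also \cite[\S 5]{HS1}. Proposition \ref{kernel} and the idea of its proof are known, see \cite[Proposition 5.1]{HS1}, \cite[Proposition 3.3]{GT2} and \cite[Proposition 2.2]{Jos}. No result of \cite{GT2} is used below.

\section{Preliminaries}

Cohomology is taken in the fppf topology. At archimedean primes we use Tate's modified groups, which are finite. For an abelian group $B$, the kernel and cokernel of multiplication by $n$ are denoted by $B_{n}$ and $B/n$.

Put $A=G/T$. Fix a nonempty finite set $S$ of primes, containing the archimedean ones, outside which $M$ extends to a 1-motive $\s M=(\s Y\ra\s G)$, with torus $\s T$ and abelian quotient $\s A$. The class number of a torus is finite (\cite[Theorem 5.1]{Bor}, \cite[Theorem 1.3.1]{Con}), which means that the map
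\begin{equation}\label{class}
T(K)\ra\bigoplus_{v\notin S}T(K_{v})/\s T(\s O_{v})
\end{equation}
has finite cokernel. We enlarge $S$ so that \eqref{class} is surjective.

We use the following formal properties of the group schemes $M_{n}$ (see \cite[\S 1]{HS1} and \cite[\S 3]{GA}). The triangle $M_{n}\ra M\overset{n}{\ra}M$ gives exact sequences
\begin{equation}\label{kummer}
0\ra\bh^{i-1}(F,M)/n\overset{\delta}{\longrightarrow}H^{i}(F,M_{n})\overset{\pi}{\longrightarrow}\bh^{i}(F,M)_{n}\ra 0
\end{equation}
for $F=K$ or $K_{v}$, and likewise for $\s M$ over $\s O_{v}$ if $v\notin S$. There are an inclusion $\iota\colon M_{n}\ra M_{nk}$ and a surjection $\rho\colon M_{nk}\ra M_{n}$ with kernel $M_{k}$, and $\iota\rho=k$. On the two outer terms of \eqref{kummer}, $\rho$ induces the projection and multiplication by $k$, respectively, while $\iota$ induces multiplication by $k$ and the inclusion. The Cartier dual of $M_{n}$ is $M^{*}_{n}$, and $\rho$ is dual to $\iota$. Inverse limits over $n$ are taken along $\rho$, and direct limits along $\iota$.

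Let $v$ be non-archimedean. The image of $G(K_{v})$ in $\bh^{0}(K_{v},M)$ has finite index, because $H^{1}(K_{v},Y)$ is finite. By definition it is open and carries the quotient topology. The group $G(K_{v})$ is locally compact, totally disconnected and compactly generated \cite[proof of Lemma 2.2]{HS1}, so it has a compact open subgroup with finitely generated quotient. Therefore $\bh^{0}(K_{v},M)/n$ is compact. The map $\delta\colon\bh^{0}(K_{v},M)/n\ra H^{1}(K_{v},M_{n})$ is continuous, since the connecting map $G(K_{v})\ra H^{1}(K_{v},G_{n})$ is continuous \cite[Proposition 4.2]{Ces2}. Here the groups $H^{1}$ have their usual locally compact Hausdorff topology. They are finite unless the characteristic of $K$ divides $n$.

We quote two duality theorems.

\smallskip

\noindent\emph{Local duality for 1-motives} \cite[Theorem 2.3 and Proposition 2.9]{HS1}. For every $v$, the cup product $(-,-)_{v}$ is a perfect pairing between the profinite group $\bh^{0}(K_{v},M)^{\wedge}$ and the discrete group $\bh^{1}(K_{v},M^{*})$.

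\smallskip

\noindent\emph{Duality for finite group schemes} (\cite[I.2.3, I.2.13, I.4.10 and III.6.10]{Mil}, \cite[\S 4]{GA}; see also \cite[\S\S 4--5]{Ces1}). Let $N$ be a finite commutative $K$-group scheme with Cartier dual $N^{*}$, and let $\s N$ be a finite flat model of $N$ outside finitely many primes. Wherever $\s N$ is defined, $H^{1}(\s O_{v},\s N)$ is a compact open subgroup of $H^{1}(K_{v},N)$ and $H^{2}(\s O_{v},\s N)=0$. In particular, every class in $H^{2}(K,N)$ vanishes at almost all primes. Let $P^{1}(N)$ be the restricted product of the groups $H^{1}(K_{v},N)$ with respect to these subgroups, and let $\lambda\colon H^{1}(K,N)\ra P^{1}(N)$ be the localization map. Then:
\begin{enumerate}
\item[(i)] The cup product $\langle-,-\rangle_{v}$ puts $H^{1}(K_{v},N)$ and $H^{1}(K_{v},N^{*})$ in Pontryagin duality, and $\langle-,-\rangle=\sum_{v}\langle-,-\rangle_{v}$ does the same for $P^{1}(N)$ and $P^{1}(N^{*})$.
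\item[(ii)] The images of $H^{1}(K,N)$ and $H^{1}(K,N^{*})$ under $\lambda$ are exact annihilators of each other.
\item[(iii)] The groups $\Sha^{1}(N)=\krn\lambda$ and $\Sha^{2}(N^{*})$ are finite and dual to each other, functorially in $N$.
\end{enumerate}
The image of $\lambda$ is closed by (ii). It is countable because $K$ is, so it is discrete by Baire's theorem.

The pairing of $M_{n}$ with $M_{n}^{*}$ is induced by that of $M$ with $M^{*}$. Consequently, up to a universal sign which we absorb into $(-,-)_{v}$,
\begin{equation}\label{compat}
\langle\delta x,b\rangle_{v}=(x,\pi b)_{v}\qquad\text{for }x\in\bh^{0}(K_{v},M),\ b\in H^{1}(K_{v},M^{*}_{n}).
\end{equation}

Finally, we record a case of the Mittag-Leffler argument.

\begin{lemma}\label{ML}
Let $(B(n))$ be an inverse system of abelian groups, indexed by the positive integers ordered by divisibility. Suppose that each $B(n)$ has a subgroup of finite index which lies in the image of $B(m)$ for all multiples $m$ of $n$. Then every $n$ has a multiple $m$ such that $B(m)$ and $\varprojlim_{k}B(k)$ have the same image in $B(n)$.
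\end{lemma}

\begin{proof}
The images of the $B(m)$ in $B(n)$ form a finite, downward directed family, which thus has a least member $B'(n)$. The transition maps between the $B'(n)$ are surjective and the factorials are cofinal, so the inverse limit maps onto each $B'(n)$.
\end{proof}

\section{Poitou-Tate duality and the Selmer groups}

In this section $n$ is fixed. Let $L_{v}=\delta(\bh^{0}(K_{v},M)/n)$, which is a compact subgroup of $H^{1}(K_{v},M_{n})$ by Section 2. Set
$$
P=P^{1}(M_{n}),\qquad\Gamma=\lambda(H^{1}(K,M_{n})),\qquad L=P\cap\prod_{v}L_{v}.
$$
Then $\Sel(M)_{n}=\lambda^{-1}(L)$ by \eqref{kummer}. The corresponding groups for $M^{*}$ are denoted by $L_{v}^{*}$, $P^{*}$, $\Gamma^{*}$ and $L^{*}$. We also write $\delta$ for its composite with the map induced by $T\ra M$.

\begin{lemma}\label{key}
There is a compact subgroup $C$ of $L$ such that $L=C+\lambda\delta(T(K))$.
\end{lemma}

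\begin{proof}
Let $v\notin S$. We first show that $\bh^{0}(K_{v},M)$ is generated by the images of $\bh^{0}(\s O_{v},\s M)$ and $T(K_{v})$. The inertia group acts trivially on $Y$ and has no nonzero continuous homomorphism to $Y$, so $H^{1}(\s O_{v},\s Y)=H^{1}(K_{v},Y)$. By Lang's theorem, $H^{1}(\s O_{v},\s G)=H^{1}(\s O_{v},\s T)=0$. Hence both maps
$$
\bh^{0}(\s O_{v},\s M)\ra H^{1}(K_{v},Y),\qquad\s G(\s O_{v})\ra\s A(\s O_{v})=A(K_{v})
$$
are surjective. Modulo $\bh^{0}(\s O_{v},\s M)$, the first surjection moves any class of $\bh^{0}(K_{v},M)$ into the image of $G(K_{v})$, and the second then moves it into the image of $T(K_{v})$.

Now consider the compact group
$$
C=\prod_{v\in S}L_{v}\times\prod_{v\notin S}\big(L_{v}\cap H^{1}(\s O_{v},\s M_{n})\big).
$$
Let $x\in L$. For $v\notin S$ choose $t_{v}\in T(K_{v})$ with $x_{v}-\delta t_{v}\in H^{1}(\s O_{v},\s M_{n})$. Since $x\in P$, we may take $t_{v}=0$ for almost all $v$. As \eqref{class} is surjective, some $t\in T(K)$ is congruent to $t_{v}$ modulo $\s T(\s O_{v})$ for all $v\notin S$. Then $x-\lambda\delta t\in C$.
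\end{proof}

\begin{corollary}\label{closed}
The group $\Gamma+L$ is closed in $P$, and $\delta(T(K))$ has finite index in $\Sel(M)_{n}$.
\end{corollary}

\begin{proof}
The group $\Gamma+L=\Gamma+C$ is the sum of a closed subgroup and a compact one, so it is closed. Further, $\Sel(M)_{n}=\lambda^{-1}(C)+\delta(T(K))$, and $\lambda^{-1}(C)$ is finite because $\lambda$ has finite kernel and closed discrete image.
\end{proof}

\begin{proposition}\label{level}
For $b\in P^{*}$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some class in $\bh^{1}(K,M^{*})_{n}$ localizes to $\pi b_{v}$ at every $v$.
\item[(b)] $\langle\lambda y,b\rangle=0$ for all $y\in\Sel(M)_{n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{compat} and local duality, the annihilator of $L_{v}$ is $\krn\pi=L_{v}^{*}$. Since $L_{v}$ is closed, it is in turn the annihilator of $L_{v}^{*}$. Testing one prime at a time, we get $(L^{*})^{\perp}=L$. Together with (ii), this gives $(\Gamma^{*}+L^{*})^{\perp}=\Gamma\cap L$. Now $\Gamma^{*}+L^{*}$ is closed, by Corollary \ref{closed} applied to $M^{*}$, and therefore
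$$
\Gamma^{*}+L^{*}=(\Gamma\cap L)^{\perp}.
$$
By \eqref{kummer}, condition (a) says that $b$ lies in the left-hand side. Condition (b) says that it lies in the right-hand side.
\end{proof}

\section{The Cassels-Tate dual sequence}

Let $s=(s_{n})\in\TSel(M)$. For each $v$, the localizations of the $s_{n}$ are the images under $\delta$ of a unique element of $\varprojlim_{n}\bh^{0}(K_{v},M)/n$. Let $\phi_{v}(s)$ be the image of this element in $\bh^{0}(K_{v},M)^{\wedge}$. We obtain a continuous homomorphism
$$
\phi=(\phi_{v})\colon\TSel(M)\ra\prod_{v}\bh^{0}(K_{v},M)^{\wedge},
$$
and $\widehat\phi$ is its continuous extension to $\TSel(M)^{\wedge}$. By \eqref{compat},
\begin{equation}\label{phi}
\sum_{v}(\phi_{v}(s),\pi b_{v})_{v}=\langle\lambda s_{n},b\rangle\qquad\text{for }b\in\bigoplus_{v}H^{1}(K_{v},M_{n}^{*}).
\end{equation}

\begin{proposition}\label{kernel}
The kernel of $\phi$ is the profinite group $\Phi=\varprojlim_{n}\Sha^{1}(M_{n})$, and $\Phi$ is canonically isomorphic to $\Sha^{2}(M^{*})^{D}$.
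\end{proposition}

\begin{proof}
For $F=K$ or $K_{v}$, the groups $\bh^{1}(F,M^{*})$ and $\bh^{2}(F,M^{*})$ are torsion. In particular, every element of $\bigoplus_{v}\bh^{1}(K_{v},M^{*})$ has the form $\pi b$ for some $n$ and some $b$ as in \eqref{phi}. So \eqref{phi} and the two local dualities show that $\phi(s)=0$ if and only if $\lambda s_{n}=0$ for all $n$. This is the first assertion.

Since $\bh^{1}(F,M^{*})\otimes\bq/\bz=0$, the direct limit of \eqref{kummer} gives $\varinjlim_{n}H^{2}(F,M_{n}^{*})=\bh^{2}(F,M^{*})$. Taking the direct limit of the exact sequences
$$
0\ra\Sha^{2}(M_{n}^{*})\ra H^{2}(K,M_{n}^{*})\ra\bigoplus_{v}H^{2}(K_{v},M_{n}^{*}),
$$
we find $\varinjlim_{n}\Sha^{2}(M_{n}^{*})=\Sha^{2}(M^{*})$. The second assertion now follows from (iii).
\end{proof}

\begin{proposition}\label{discrete}
The sequence of discrete torsion groups
$$
0\ra\Sha^{1}(M^{*})\ra\Sha^{1}_{\omega}(M^{*})\ra\bigoplus_{v}\bh^{1}(K_{v},M^{*})\overset{\widehat\phi^{D}}{\longrightarrow}(\TSel(M)^{\wedge})^{D}
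$$
is exact.
\end{proposition}

\begin{proof}
Only exactness at the direct sum needs proof. Write an element of it as $a=\pi b$ with $b\in\bigoplus_{v}H^{1}(K_{v},M_{n}^{*})$. By \eqref{phi}, $\widehat\phi^{D}(a)=0$ if and only if $\langle\lambda s_{n},b\rangle=0$ for all $s\in\TSel(M)$. If $a$ comes from a global class, we choose $n$ so that it kills this class, and Proposition \ref{level} gives $\widehat\phi^{D}(a)=0$.

Conversely, suppose that $\widehat\phi^{D}(a)=0$. In each Selmer group, the subgroup $\delta(T(K))$ lifts to all higher levels and has finite index by Corollary \ref{closed}. By Lemma \ref{ML}, there is thus a multiple $m$ of $n$ such that every $y\in\Sel(M)_{m}$ satisfies $\rho y=s_{n}$ for some $s\in\TSel(M)$. Then
$$
\langle\lambda y,\iota b\rangle=\langle\lambda\rho y,b\rangle=\langle\lambda s_{n},b\rangle=0.
$$
By Proposition \ref{level} at level $m$, the family $\pi\iota b=a$ comes from a class in $\bh^{1}(K,M^{*})$. This class lies in $\Sha^{1}_{\omega}(M^{*})$ because almost all components of $a$ vanish.
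\end{proof}

\begin{theorem}\label{positive}
The sequence \eqref{CT} is a complex satisfying parts {\rm(a)} and {\rm(b)} of Theorem \ref{main}. If $T=0$, it is exact.
\end{theorem}

\begin{proof}
The Pontryagin dual of Proposition \ref{discrete} is the part of \eqref{CT} that begins with $\TSel(M)^{\wedge}$, which is therefore exact. The characters of $\Sel(M)_{n}$ separate points and have finite image, so $\TSel(M)$ embeds in $\TSel(M)^{\wedge}$. Proposition \ref{kernel} now defines the first map of \eqref{CT} and shows that it is injective, with image $\Phi=\TSel(M)\cap\krn\widehat\phi$. If $T=0$, each $\Sel(M)_{n}$ is finite by Corollary \ref{closed}. Then $\TSel(M)^{\wedge}=\TSel(M)$, whence $\krn\widehat\phi=\Phi$.
\end{proof}

In particular, we obtain a canonical description of the group that \cite{GT2} set out to compute.

\begin{corollary}
The dual of the cokernel of $\Sha^{1}_{\omega}(M^{*})\ra\bigoplus_{v}\bh^{1}(K_{v},M^{*})$ is the closure in $\prod_{v}\bh^{0}(K_{v},M)^{\wedge}$ of the subgroup $\phi(\TSel(M))\simeq\TSel(M)/\Sha^{2}(M^{*})^{D}$.\qed
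\end{corollary}

\section{The effect of the toric part}

Put $E=\TSel(M)^{\wedge}$ and $W=\krn\widehat\phi$, so that $\Phi\subset W\subset E$. The next two propositions finish the proof of parts (c) and (d) of Theorem \ref{main}.

\begin{proposition}
If $T\neq 0$, then $W\neq\Phi$.
\end{proposition}

\begin{proof}
Let $\mathfrak c$ be the cardinality of the continuum, and let $B=\bh^{0}(K_{v},M)$. The map $B/n\ra B^{\wedge}/n$ has compact dense image, so it is surjective. Since $|B|\leq\mathfrak c$ and $B^{\wedge}$ embeds in $\prod_{n}B^{\wedge}/n$, we have $|B^{\wedge}|\leq\mathfrak c$. There are countably many primes, so $|E/W|\leq\mathfrak c$. Also $|\Phi|\leq\mathfrak c$, because the groups $\Sha^{1}(M_{n})$ are finite. It therefore suffices to show that $|E|>\mathfrak c$.

Infinitely many primes split $T$, and for these the summand in \eqref{class} is $\bz^{\dim T}$. Since \eqref{class} is surjective, $T(K)/2$ is infinite. This group embeds in $H^{1}(K,T_{2})$, and the kernel of $H^{1}(K,T_{2})\ra H^{1}(K,M_{2})$ is a quotient of the finite group $(M_{2}/T_{2})(K)$. Hence the image $I$ of $\TSel(M)$ in $\Sel(M)_{2}$, which contains $\delta(T(K))$, is an infinite $\mathbb F_{2}$-vector space. The group $E$ maps onto $I^{\wedge}$, which is the algebraic bidual of $I$ and so has cardinality at least $2^{\mathfrak c}$.
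\end{proof}

\begin{proposition}
There is a closed subgroup $Z$ of $W$ with $W=\Phi\times Z$. For any such $Z$, the topology that $E/Z$ induces on $\TSel(M)$ has the property stated in Theorem \ref{main}{\rm(d)}.
\end{proposition}

\begin{proof}
We show that $(W/\Phi)^{D}$ is divisible. The sequence $0\ra(W/\Phi)^{D}\ra W^{D}\ra\Phi^{D}\ra 0$ then splits, and dualizing a splitting gives $Z$.

Extend a given element of $(W/\Phi)^{D}$ to $\chi\in E^{D}$. By continuity and the divisibility of $\bq/\bz$, the restriction of $\chi$ to $\TSel(M)$ factors through a character $\chi_{n}$ of some $\Sel(M)_{n}$, and $\chi_{n}$ kills the image of $\Phi$. By Lemma \ref{ML}, this image is $\rho(\Sha^{1}(M_{m}))$ for some multiple $m$ of $n$. So $\chi_{n}\circ\rho$ descends to the discrete subgroup $\lambda(\Sel(M)_{m})$ of $P^{1}(M_{m})$, and it extends from there to a continuous character of $P^{1}(M_{m})$. By (i), there is $b\in P^{1}(M_{m}^{*})$ such that
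$$
\chi(s)=\langle\lambda s_{m},b\rangle\qquad\text{for all }s\in\TSel(M).
$$
By \eqref{phi}, changing finitely many components of $b$ does not change the restriction of $\chi$ to $W$. We may thus assume that $b_{v}=0$ for $v\in S$ and $b_{v}\in H^{1}(\s O_{v},\s M_{m}^{*})$ for $v\notin S$.

Let $k\geq 1$. Since $H^{2}(\s O_{v},\s M_{k}^{*})=0$ for $v\notin S$, we can write $b=\rho b'$ with $b'\in\prod_{v\notin S}H^{1}(\s O_{v},\s M_{mk}^{*})$. The formula $\chi'(s)=\langle\lambda s_{mk},b'\rangle$ defines an element $\chi'\in E^{D}$ that kills $\Phi$. As $kb'=\iota\rho b'=\iota b$, we have $k\chi'=\chi$. This proves the divisibility.

Finally, $\TSel(M)\cap Z=\Phi\cap Z=0$ by Theorem \ref{positive}. Thus $\TSel(M)$ is a dense subgroup of the profinite group $E/Z$, which is therefore its completion for the induced topology. The map induced by $\widehat\phi$ on $E/Z$ has the same image as $\widehat\phi$, and its kernel is $W/Z\simeq\Phi$. So \eqref{CT} is exact with $E/Z$ in place of $E$.
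\end{proof}

\begin{remark}
The step of \cite{GT2} responsible for the incorrect statement is in the proof of its Proposition 4.3. There the completion of the restricted product of the groups $\bh^{0}(K_{v},M)$ is claimed to inject into $\prod_{v}\bh^{0}(K_{v},M)^{\wedge}$. For $\mathbb G_{m}$ over $\bq$, the character $\sum_{\ell}\mathrm{ord}_{\ell}\bmod 2$ is continuous on the id\`eles. Hence the element $z$ of the Introduction yields a nontrivial element in the kernel of this map.
\end{remark}

\end{document}
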